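# A short proof of partial data uniqueness for Maxwell's equations in a waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imanuvilov and Yamamoto proved that the permeability, permittivity and conductivity of a waveguide are determined by measurements on any boundary arc of its cross-section. We give a short proof that uses neither complex geometrical optics solutions nor stationary phase. Equal data define a linear map between the solutions of the two systems. One elementary weighted inequality shows that this map is multiplication by a matrix function, which we then compute. The proof requires $C^{1,\beta}$ coefficients instead of $C^5$.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded simply connected domain with smooth boundary and outer unit normal $\nu=(\nu_1,\nu_2,0)$. Let $\widetilde\Gamma\subset\partial\Omega$ be nonempty and open, and put $\Gamma_0=\partial\Omega\setminus\widetilde\Gamma$. Fix $\omega\in\mathbb R\setminus\{0\}$ and $h\in\mathbb C$. For fields $E(x,y)e^{hx_3}$ and $H(x,y)e^{hx_3}$, Maxwell's equations in $\Omega\times\mathbb R$ become
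$$
\nabla_h\times E=i\omega\mu H,\qquad \nabla_h\times H=-i\omega\gamma E\quad\text{in }\Omega, \tag{1}
$$
where $\nabla_h=(\partial_x,\partial_y,h)$ and $\gamma=\epsilon+i\sigma/\omega$.

**Theorem.** *Let $0<\beta<1$. For $j=1,2$, let $\mu_j,\epsilon_j,\sigma_j\in C^{1,\beta}(\overline\Omega)$ be real, with $\mu_j,\epsilon_j>0$ and $h^2+\omega^2\gamma_j\mu_j\ne0$ on $\overline\Omega$. Assume that $\mu_1=\mu_2$ and $\gamma_1=\gamma_2$ on $\widetilde\Gamma$, and that the following holds.*

> **(H)** *For every solution $(E,H)\in C^1(\overline\Omega)$ of (1) with coefficients $(\mu_1,\gamma_1)$ and $\nu\times E=0$ on $\Gamma_0$, there is a solution $(\widetilde E,\widetilde H)\in L^2(\Omega)$ with coefficients $(\mu_2,\gamma_2)$ such that $\nu\times\widetilde E=\nu\times E$ on $\partial\Omega$ and $\nu\times\widetilde H=\nu\times H$ on $\widetilde\Gamma$.*

*Then $\mu_1=\mu_2$, $\epsilon_1=\epsilon_2$ and $\sigma_1=\sigma_2$ in $\Omega$.*

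Tangential traces of $L^2$ solutions have their usual weak meaning. Equality of the possibly multivalued partial Dirichlet-to-Neumann maps, as defined in [10], asserts the existence of $(\widetilde E,\widetilde H)$ for every solution with $\nu\times E|_{\Gamma_0}=0$ and $\nu\times E|_{\widetilde\Gamma}\in H^1(\widetilde\Gamma)$. It therefore implies (H). Unique solvability of the boundary value problem is not assumed.

### Previous results

For $C^5$ coefficients, the theorem is due to Imanuvilov and Yamamoto [10], who had treated $h=0$ under additional boundary assumptions in [9]. I know of no other proof. Their method descends from Bukhgeim [3] and Imanuvilov–Uhlmann–Yamamoto [7]. It requires holomorphic Morse phases, special inverses of matrix $\bar\partial$-operators, and three-term complex geometrical optics solutions with boundary correctors. Interior and boundary stationary phase then give an integro-differential system, for which unique continuation is proved.

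For general planar elliptic systems, uniqueness up to gauge is proved in [1] with full data. It is proved in [11], following [8], with partial data and a Dirichlet condition on $\Gamma_0$. These works also rely on asymptotics of special solutions. We use none of these results.

### What is new

The main contribution is the proof; the lower regularity is a by-product. There are three steps.

1. After a conformal map and a reflection, (H) gives a linear map $T$ between solutions of two $2\times2$ elliptic systems, with $Tu-u$ compactly supported.
2. If $u(z_0)=0$, then $Tu(z_0)=0$. To see this, we split $u$ into $O(n)$ solutions, each small in some exponentially weighted norm. Each contributes $O(n^{-3/2})$ to $(Tu-u)(z_0)$.
3. Hence $Tu=gu$ for a matrix function $g$. A calculation gives $g^2=\operatorname{diag}(\mu_2/\mu_1,\gamma_2/\gamma_1)$, and ordinary unique continuation gives $g=I$.

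Step 2 is the new argument, and it replaces all the asymptotic analysis. Its model is the identity
$$
z=\frac1{2\pi n}\int_0^{2\pi}e^{-it}\exp(ne^{it}z)\,dt,
$$
which writes a function vanishing at $0$ as a superposition of exponentials of total mass $1/n$.

Several ingredients are borrowed. Reflection was used for local data by Isakov [12]. The weighted inequality and its dual go back to Carleman [4] and Hörmander [6]. Prescribing jets by a singular weight is the Hörmander–Bombieri device [2], and our splitting follows the usual solution of a Cousin problem. Rescaling fields by $\mu^{1/2}$ and $\gamma^{1/2}$ is familiar from [15]. Correspondences between solutions with equal data are central to [13] and to the preprint [16], which localizes such a correspondence in dimensions at least three by continuing Green kernels. Carleman estimates are applied to compactly supported corrections in [14].

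### Notation and standard facts

We write $z=x+iy$, $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$. The $L^2$ norm is $\|\cdot\|$, and the dot product on $\mathbb C^2$ is bilinear. Besides basic Sobolev space theory, we use only the following facts.

* Interior $L^p$ regularity holds for $\Delta$. Schauder $C^{2,\beta}$ regularity holds in the interior and up to a flat Dirichlet or Neumann boundary [5].
* The Riemann map of a smooth bounded simply connected domain onto the disc is a smooth diffeomorphism of the closures [17, §3.3].
* For $f\in H^1(\mathbb C)$ supported in a fixed bounded set, the Cauchy–Pompeiu formula gives
$$
\|f\|_{L^8}\le C\|\bar\partial f\|,\qquad \|f\|_{C^{3/4}(\mathbb C)}\le C\|\bar\partial f\|_{L^8}, \tag{2}
$$
and likewise with $\partial$ in place of $\bar\partial$ [18, Ch. I]. The Hölder norm includes the supremum norm.

## 2. The weighted inequality

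**Lemma 1.** *Let $U\subset\mathbb C$ be bounded and open. Let $P=\rho\Delta+(\text{terms of order}\le1)$ be a matrix operator whose coefficients, together with $\rho^{-1}$, are in $L^\infty(U)$. There is $C=C(P,U)$ such that*
$$
\|Fw\|_{C^{3/4}}+\|\overline Fw\|_{C^{3/4}}\le C\|FPw\| \tag{3}
$$
*for every $w\in H^2$ with compact support in $U$ and every scalar function $F$ holomorphic near $\operatorname{supp}w$.*

*Proof.* For compactly supported $k\in H^1$ and $s\ge1$, integration by parts gives
$$
\|(\bar\partial-sz)k\|^2=\|(\partial+s\bar z)k\|^2+2s\|k\|^2 .
$$
Put $\|f\|_s=\|e^{s|z|^2}Ff\|$ for $f$ supported in $\operatorname{supp}w$. Taking $k=e^{s|z|^2}Ff$ gives $\sqrt{2s}\,\|f\|_s\le\|\bar\partial f\|_s$. Replacing $f$ by $\bar f$ gives the same inequality with $\partial$. Apply these to $w$, $\partial w$ and $\bar\partial w$. Since $\Delta=4\partial\bar\partial$, we get
$$
\|w\|_s+\|\nabla w\|_s\le Cs^{-1/2}\|\Delta w\|_s
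$$
with an absolute constant. Fix $s$, depending only on $P$, large enough to absorb the lower order terms of $P$. As $e^{s|z|^2}$ is bounded above and below on $U$, this yields $\|F\Delta w\|\le C\|FPw\|$.

We have $4\bar\partial(F\partial w)=F\Delta w$ and $4\partial(\overline F\bar\partial w)=\overline F\Delta w$. The first inequality in (2) therefore gives $\|F\nabla w\|_{L^8}\le C\|FPw\|$. Since $\bar\partial(Fw)=F\bar\partial w$ and $\partial(\overline Fw)=\overline F\partial w$, the second inequality in (2) gives (3). ∎

The lemma contains the classical unique continuation theorem.

**Corollary 2.** *Let $U$ be a bounded domain, and let $f\in H^2_{\rm loc}(U;\mathbb C^m)$ satisfy $|\Delta f|\le C(|f|+|\nabla f|)$. If $f$ vanishes on a nonempty open set, then $f=0$.*

*Proof.* The inequality means that $Pf=0$ for some $P$ as in Lemma 1. Suppose that $f=0$ near $c$ and $B(c,R)\Subset U$. Choose $\eta\in C_c^\infty(U)$ equal to $1$ on $B(c,R)$. Then (3), with $w=\eta f$ and $F=(z-c)^{-n}$, gives $|f(z)|\le C(|z-c|/R)^n$ on $B(c,R)$ for all $n$. So $f$ vanishes on this disc, and a chain of discs completes the proof. ∎

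## 3. The transfer map

### An elliptic system

Put $\mathsf E=E_1dx+E_2dy$ and $\mathsf H=H_1dx+H_2dy$. With the Hodge star $*dx=dy$, $*dy=-dx$, the equations (1) read
$$
\begin{aligned}
dE_3&=h\mathsf E+i\omega\mu*\mathsf H, & d\mathsf E&=i\omega\mu H_3\,\lambda\,dx\wedge dy,\\
dH_3&=h\mathsf H-i\omega\gamma*\mathsf E, & d\mathsf H&=-i\omega\gamma E_3\,\lambda\,dx\wedge dy,
\end{aligned} \tag{4}
$$
where $\lambda=1$. A conformal change of variables preserves (4), except that $\lambda$ becomes its Jacobian.

Choose a small open arc $J$ with $\overline J\subset\widetilde\Gamma$. Push $J$ slightly outward to obtain a smooth simply connected domain containing $\Omega$. Map this larger domain conformally onto $\mathbb H=\{y>0\}$, sending a point of the displaced arc to infinity. Keeping the same notation, we now have a smooth bounded domain with
$$
\Omega\subset\mathbb H,\qquad \partial\Omega\cap\mathbb H=J,\qquad \Gamma_0\subset\mathbb R,\qquad \lambda\in C^\infty(\overline\Omega).
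$$

Define the column vectors $u=(u^1,u^2)=(E_3,H_3)$ and $\theta=(\theta^1,\theta^2)=(\mathsf H,-\mathsf E)$. Set
$$
N=\begin{pmatrix}\omega\mu&-h\\ h&\omega\gamma\end{pmatrix},\qquad \kappa=\det N=h^2+\omega^2\gamma\mu,
$$
$$
M=N^{-1},\qquad \rho=\frac{M+M^t}{2}=\frac\omega\kappa\operatorname{diag}(\gamma,\mu).
$$
Since $*dz=-i\,dz$ and $*d\bar z=i\,d\bar z$, the two columns of (4) are equivalent, respectively, to
$$
\theta=M\partial u\,dz-M^t\bar\partial u\,d\bar z,\qquad d\theta=-i\lambda\kappa\rho u\,dx\wedge dy. \tag{5}
$$
Thus $L^2$ solutions of Maxwell's equations correspond exactly to $H^1$ weak solutions of
$$
Pu:=2\bar\partial(M\partial u)+2\partial(M^t\bar\partial u)+\lambda\kappa\rho u=0 .
$$
Expanding the derivatives gives $P=\rho L$, where
$$
L=\Delta+2A\partial+2B\bar\partial+\lambda\kappa,\qquad A=\rho^{-1}\bar\partial M,\quad B=\rho^{-1}\partial M^t. \tag{6}
$$
The bilinear form associated with $-P$ has density
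$$
b(u,v)=2M\partial u\cdot\bar\partial v+2M^t\bar\partial u\cdot\partial v-\lambda\kappa\rho u\cdot v .
$$
We have $b(u,v)=b(v,u)$, so $P$ is its own formal transpose. For a solution $u$ and a smooth $v$, (5) and Stokes' formula give
$$
\int_{\partial\Omega}v\cdot\theta=i\int_\Omega b(u,v). \tag{7}
$$
The datum $\nu\times E$ amounts to $u^1$ and the tangential part of $\theta^2$. The datum $\nu\times H$ amounts to $u^2$ and the tangential part of $\theta^1$. From now on, a subscript $j$ on a coefficient, form or operator refers to $(\mu_j,\gamma_j)$.

### Reflection

Extend $\mu_1,\gamma_1,\lambda$ to $C^{1,\beta}$ functions on $\overline{\mathbb H}$. Set $(\mu_2,\gamma_2)=(\mu_1,\gamma_1)$ on $\overline{\mathbb H}\setminus\overline\Omega$. Then extend all five functions evenly in $y$. They are Lipschitz, because the two sets of coefficients agree on $\overline J$.

Let $K$ be the union of $\overline\Omega$ and its mirror image. Let $D=\{\operatorname{dist}(z,K)<\delta\}$, with $\delta$ so small that $\kappa_j\neq0$, $\mu_j>0$ and $\operatorname{Re}\gamma_j>0$ on $\overline D$. The set $D^+=D\cap\mathbb H$ is connected, and $D^+\setminus\overline\Omega$ is nonempty. Lemma 1 applies to $P_1$ and $P_2$ on $D$.

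Put
$$
u^*(z)=Ru(\bar z),\qquad R=\operatorname{diag}(-1,1),
$$
and call $u$ *symmetric* if $u^*=u$. Since $RM_jR=M_j^t$, we have $b_j(u^*,v^*)(z)=b_j(u,v)(\bar z)$. In particular, $P_j$ commutes with $u\mapsto u^*$.

Below, $U$ denotes an open set invariant under $z\mapsto\bar z$, with $K\subset U\subset D$. For $p\in L^2(U)$ and $f\in L^1(U)$, the equation $P_jp=f$ means that $\int p\cdot P_jv=\int f\cdot v$ for all $v\in C_c^\infty(U;\mathbb C^2)$. Define
$$
\mathcal S(U)=\{u\in L^2(U;\mathbb C^2):\ u^*=u,\ P_1u=0\}.
$$
Every $L^2$ solution of $P_ju=0$ lies in $W^{2,q}_{\rm loc}$ for all $q<\infty$, and hence is $C^1$. Indeed, the definition gives $\Delta(\rho_ju)\in H^{-1}_{\rm loc}$. So $u\in H^1_{\rm loc}$, and one then bootstraps with (6).

**Lemma 3.** *For every $u\in\mathcal S(U)$ there is a unique $w\in H^2(U)$, supported in $K$, with $P_2(u+w)=0$. Consequently $Tu=u+w$ is linear in $u$ and is compatible with shrinking $U$.*

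*Proof.* Uniqueness follows from (3) with $F=1$.

By symmetry, $u^1=0$ and $\partial_yu^2=0$ on $U\cap\mathbb R$. By (6), $\Delta u$ is locally $C^\beta$ in $U\cap\overline{\mathbb H}$. Schauder regularity, applied to each component, gives $u\in C^2(\overline\Omega)$. The corresponding Maxwell field is therefore in $C^1(\overline\Omega)$. On $U\cap\mathbb R$, the $dx$ component of $\theta^2$ is
$$
-\kappa_1^{-1}\bigl(h\,\partial_xu^1+i\omega\mu_1\,\partial_yu^2\bigr)=0 .
$$
So $\nu\times E=0$ on $\Gamma_0$, and (H) provides a solution $(\tilde u,\tilde\theta)$ of the second system in $\Omega$.

The difference $w=\tilde u-u\in H^1(\Omega)$ has $w^1=0$ on $\partial\Omega$ and $w^2=0$ on $J$. Extend it by zero to $\mathbb H$, and then symmetrically to $\mathbb C$. The result is an $H^1$ function supported in $K$.

Let $v\in C_c^\infty(U;\mathbb C^2)$ be symmetric. Then $v^1|_{\partial\Omega}$ is supported in $\overline J\subset\widetilde\Gamma$, where the tangential parts of $\theta^1$ and $\tilde\theta^1$ agree. Those of $\theta^2$ and $\tilde\theta^2$ agree on all of $\partial\Omega$. By (7),
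$$
\int_\Omega b_2(u+w,v)=\int_\Omega b_1(u,v).
$$
The same identity holds on the mirror image of $\Omega$, and the two integrands coincide outside $K$. Hence $\int_Ub_2(u+w,v)=\int_Ub_1(u,v)=0$. If instead $v^*=-v$, then $b_2(u+w,v)$ is odd in $y$, and its integral again vanishes. Thus $P_2(u+w)=0$, and interior regularity gives $w\in H^2$. ∎

### Solving the first equation

**Lemma 4.** *Let $F\not\equiv0$ be entire, with $|F(\bar z)|=|F(z)|$. Let $f\in L^1(U)$ be symmetric, and suppose that*
$$
\Bigl|\int f\cdot v\Bigr|\le C_0\|FP_1v\|\qquad\text{for all }v\in C_c^\infty(U;\mathbb C^2).
$$
*Then $P_1p=f$ has a symmetric solution with $\|p/F\|_{L^2(U)}\le C_0$.*

*Proof.* By the Hahn–Banach and Riesz theorems, there is $q\in L^2(U)$ with $\|q\|\le C_0$ and $\int f\cdot v=\int q\cdot FP_1v$ for all $v$. Take $p=\frac12\bigl(Fq+(Fq)^*\bigr)$. ∎

**Lemma 5.** *For every $z_0\in D^+$, the map $u\mapsto(u,\partial u,\bar\partial u)(z_0)$ from $\mathcal S(D)$ to $\mathbb C^6$ is onto.*

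*Proof.* Take an affine function with the prescribed value and gradient at $z_0$. Add $c|z-z_0|^2$, with $c\in\mathbb C^2$ chosen so that $P_1$ applied to the sum vanishes at $z_0$. Cut off near $z_0$ and extend symmetrically. This gives a symmetric $u_0\in C_c^\infty(D)$ with $P_1u_0=O(|z-z_0|^\beta)$ near $z_0$.

Let $F=(z-z_0)^2(z-\bar z_0)^2$. Then $(P_1u_0)/F\in L^1$, so (3) gives
$$
\Bigl|\int P_1u_0\cdot v\Bigr|\le C\|Fv\|_{L^\infty}\le C\|FP_1v\|
$$
for test functions $v$. Lemma 4 provides $p$ with $u=u_0-p\in\mathcal S(D)$ and $p/F\in L^2$. Now $p=u_0-u$ is $C^1$, and $|p|^2|z-z_0|^{-4}$ is integrable near $z_0$. This forces $p(z_0)=0$ and $\nabla p(z_0)=0$. ∎

## 4. The transfer map acts pointwise

**Proposition 6.** *If $u\in\mathcal S(D)$, $z_0\in D^+$ and $u(z_0)=0$, then $Tu(z_0)=0$.*

*Proof.* After a real translation, $z_0=iy_0$ with $y_0>0$. Fix $U\Subset D$ as in Section 3 with $z_0\in U$, so that $u$ and $\nabla u$ are bounded on $U$. All $L^2$ norms in this proof are taken over $U$. Define the linear functional
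$$
\ell(v)=(Tv-v)(z_0),\qquad v\in\mathcal S(U).
$$
We must show that $\ell(u)=0$.

For $t\in\mathbb R$ and large integers $n$, set
$$
\Phi_t(z)=z\cos t+(z^2+y_0^2)\sin t,\qquad F_t=e^{-n\Phi_t}.
$$
Constants below are independent of $n$ and $t$. Define $r(z)\ge0$ and an angle $\vartheta(z)$ by
$$
(x,\ x^2-y^2+y_0^2)=r(\cos\vartheta,\sin\vartheta).
$$
Both are even in $y$. The map on the left vanishes only at $z_0$ and $\bar z_0$, where its Jacobian $-2y$ is nonzero. So $r$ is comparable on $U$ to $\operatorname{dist}(z,\{z_0,\bar z_0\})$. Moreover,
$$
|F_t|=e^{-nr\cos(t-\vartheta)},\qquad F_{t+\pi}=1/F_t. \tag{8}
$$

**Step 1: a gain near $z_0$ and $\bar z_0$.** We claim that, for $j=1,2$ and $w\in H^2$ with compact support in $U$,
$$
|F_tw|\le C\,(n^{-1}+r)^{3/4}\,\|F_tP_jw\|\quad\text{on }U. \tag{9}
$$
Let $\zeta\in\{z_0,\bar z_0\}$. We have $|\Phi_t'(\zeta)|\ge\min(1,2y_0)$ and $|\Phi_t''|\le2$. For large $n$, moving from $\zeta$ in the direction of $\nabla\operatorname{Im}\Phi_t(\zeta)$ therefore gives a point $\zeta'$ with
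$$
|\zeta'-\zeta|\le C/n,\qquad \operatorname{Im}\Phi_t(\zeta')=\operatorname{Im}\Phi_t(\zeta)+\frac{\pi}{2n}.
$$
The unimodular function $\alpha=F_t/\overline{F_t}$ satisfies $\alpha(\zeta')=-\alpha(\zeta)$. Put $X=F_tw$ and $Y=\overline{F_t}w$. Since $X=\alpha Y$,
$$
2X(\zeta)=\bigl(X(\zeta)-X(\zeta')\bigr)+\alpha(\zeta)\bigl(Y(\zeta)-Y(\zeta')\bigr).
$$
The two Hölder bounds in (3) give $|X(\zeta)|\le Cn^{-3/4}\|F_tP_jw\|$. The Hölder bound for $X$ then gives (9) at every point.

**Step 2: a bound for $\ell$.** We claim that
$$
|\ell(v)|\le Cn^{1/4}\|F_tv\|\qquad\text{for all }v\in\mathcal S(U),\ t\in\mathbb R. \tag{10}
$$
Choose a real $\eta\in C_c^\infty(U)$ equal to $1$ on $K$. Multiply $L_1v=0$ by $\eta^2|F_t|^2\bar v$ and integrate by parts. Since $|\nabla F_t|\le Cn|F_t|$,
$$
\|\eta F_t\nabla v\|^2\le Cn\|\eta F_t\nabla v\|\,\|F_tv\|+C\|F_tv\|^2 .
$$
Hence $\|\eta F_t\nabla v\|\le Cn\|F_tv\|$. The function $w=Tv-v$ satisfies $L_2w=(L_1-L_2)v$. The operator $L_1-L_2$ has order at most one and bounded coefficients supported in $K$. So $\|F_tP_2w\|\le Cn\|F_tv\|$. Now (9) at $z_0$, where $r=0$ and $|F_t|=1$, gives (10).

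**Step 3: splitting $u$.** Choose a smooth partition of unity $\chi_k(\vartheta)$, $k\in\mathbb Z/4\mathbb Z$, on the circle, with $\chi_k$ supported in $|\vartheta-k\pi/2|\le\pi/3$. Regard $\chi_k$ as a function of $z$. It is even in $y$, and satisfies $|\nabla\chi_k|\le C/r$ and $|\nabla^2\chi_k|\le C/r^2$.

By symmetry, $u$ vanishes at $\bar z_0$ as well as at $z_0$, so $|u|\le Cr$. Thus $\chi_ku$ and its gradient are bounded, and $P_1(\chi_ku)$ has no singular part at these two points. It equals the function $[P_1,\chi_k]u$, which is $O(1/r)$ and hence integrable.

The cutoffs $\chi_k$ and $\chi_{k+1}$ overlap only in the sector
$$
\Sigma_k=\{\pi/6\le\vartheta-k\pi/2\le\pi/3\},
$$
where their sum is $1$. Put $f_k=\mathbf 1_{\Sigma_k}P_1(\chi_ku)$. These functions are symmetric, and
$$
P_1(\chi_ku)=f_k-f_{k-1},\qquad |f_k|\le C/r. \tag{11}
$$

Let $t\in[k\pi/2,(k+1)\pi/2]$. On $\Sigma_k$ we have $|t-\vartheta|\le\pi/3$, so $|F_t|\le e^{-nr/2}$ there. Applying (9) with $F_{t+\pi}$ to a test function $v$, we obtain
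$$
\begin{aligned}
\Bigl|\int f_k\cdot v\Bigr|
&\le\int|F_tf_k|\,|F_{t+\pi}v|\\
&\le C\|F_{t+\pi}P_1v\|\int_U\frac{e^{-nr/2}}{r}\,(n^{-1}+r)^{3/4}\,dx\,dy\\
&\le Cn^{-7/4}\|F_{t+\pi}P_1v\|.
\end{aligned}
$$
Put $t_{k,m}=(k+m/n)\pi/2$ for $0\le m\le n$. Lemma 4 gives symmetric functions $p_{k,m}$ with
$$
P_1p_{k,m}=f_k,\qquad \|F_{t_{k,m}}\,p_{k,m}\|\le Cn^{-7/4}. \tag{12}
$$
Now consider the telescoping identity
$$
u=\sum_k\bigl(\chi_ku-p_{k,0}+p_{k-1,n}\bigr)+\sum_k\sum_{m=1}^n\bigl(p_{k,m-1}-p_{k,m}\bigr). \tag{13}
$$
By (11) and (12), each of the $4n+4$ bracketed terms belongs to $\mathcal S(U)$. Each such term $v$ also satisfies $\|F_tv\|\le Cn^{-7/4}$ for a suitable $t$:

* In the first sum, take $t=k\pi/2$, which equals both $t_{k,0}$ and $t_{k-1,n}$ modulo $2\pi$. Use (12) and $\|F_t\chi_ku\|\le C\|re^{-nr/2}\|\le Cn^{-2}$.
* In the second sum, take $t=t_{k,m}$. Use (12) and $|F_{t_{k,m}}|\le C|F_{t_{k,m-1}}|$. This inequality follows from (8), because $r$ is bounded and the two angles differ by $\pi/(2n)$.

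Applying (10) to each term of (13) gives
$$
|\ell(u)|\le C\,(4n+4)\,n^{1/4}\,n^{-7/4}\le Cn^{-1/2}.
$$
Letting $n\to\infty$ proves that $\ell(u)=0$. ∎

## 5. Proof of the theorem

By Lemma 5 and Proposition 6, there is a unique $2\times2$ matrix function $g$ on $D^+$ such that
$$
Tu=gu\qquad\text{for all }u\in\mathcal S(D).
$$
Near any point, $g=(Tu,Tv)(u,v)^{-1}$ for two solutions $u,v$ whose values there are linearly independent. Hence $g\in W^{2,q}_{\rm loc}(D^+)$ for all $q<\infty$. Also $g=I$ on the nonempty open set $D^+\setminus\overline\Omega$.

The operator $u\mapsto L_2(gu)-gL_1u$ has order at most one and annihilates $\mathcal S(D)$. By Lemma 5 and continuity, every point has a neighbourhood on which the first jets of six fixed solutions form a basis of $\mathbb C^6$. So the coefficients of this operator vanish almost everywhere:
$$
2\bar\partial g+A_2g-gA_1=0,\qquad 2\partial g+B_2g-gB_1=0, \tag{14}
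$$
$$
\Delta g+2A_2\partial g+2B_2\bar\partial g+\lambda(\kappa_2-\kappa_1)g=0. \tag{15}
$$

The equations (14) can be solved explicitly. For either set of coefficients, put
$$
S=\operatorname{diag}(\mu,\gamma),\qquad a=NS^{-1/2},\qquad \hat a=N^tS^{-1/2},
$$
using principal square roots. These matrices are Lipschitz and invertible. Since $N+N^t=2\omega S$ and $dN=\omega\,dS$, we have
$$
\begin{aligned}
N^t\rho\,(2\bar\partial a+Aa)&=N^t\bigl(\bar\partial(Ma)+M^t\bar\partial a\bigr)\\
&=N^t\bar\partial(S^{-1/2})+\bar\partial(NS^{-1/2})\\
&=\omega\bigl(2S\,\bar\partial(S^{-1/2})+(\bar\partial S)S^{-1/2}\bigr)=0.
\end{aligned}
$$
Thus $2\bar\partial a+Aa=0$. Exchanging $N$ with $N^t$ and $\bar\partial$ with $\partial$ gives $2\partial\hat a+B\hat a=0$.

Together with (14), these identities show that $a_2^{-1}ga_1$ is holomorphic and $\hat a_2^{-1}g\hat a_1$ is antiholomorphic on the connected set $D^+$. Both equal $I$ outside $\overline\Omega$, and hence everywhere. Adding $ga_1=a_2$ and $g\hat a_1=\hat a_2$, and using $a+\hat a=2\omega S^{1/2}$, we find
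$$
g=S_2^{1/2}S_1^{-1/2}. \tag{16}
$$
In particular, $g$ is bounded and
$$
\kappa_2-\kappa_1=\omega^2\gamma_1\mu_1\bigl((\det g)^2-1\bigr).
$$
So $|\kappa_2-\kappa_1|\le C|g-I|$, and (15) gives
$$
|\Delta(g-I)|\le C\bigl(|g-I|+|\nabla(g-I)|\bigr)\quad\text{in }D^+ .
$$
By Corollary 2, $g=I$ on $D^+$. Then (16) gives $\mu_1=\mu_2$ and $\gamma_1=\gamma_2$ in $\Omega$. Taking real and imaginary parts gives $\epsilon_1=\epsilon_2$ and $\sigma_1=\sigma_2$. ∎
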